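\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Complete intersections on complete intersections]{Complete intersections on general complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when the generic complete intersection of degrees $d_1\le\dots\le d_c$ in $\PP^n$ contains a complete intersection of degrees $a_1,\dots,a_r<d_1$. For subvarieties of dimension at least three we give an exact numerical criterion, leaving aside only the case in which all the $d_j$ equal $1+\max a_i$. We also describe the family of these subvarieties. For hypersurfaces of degree at least three no case is left aside, and the criterion holds for all $r\le n-3$.
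\end{abstract}

\maketitle

\section{Introduction}

Whether a general variety contains a subvariety of a prescribed kind can usually be guessed by counting parameters. The difficulty is to find the right count and to show that it is decisive. For linear spaces on complete intersections this is a classical subject. Debarre and Manivel \cite{DM} give the definitive statement: they determine when the Fano scheme of a generic complete intersection is non-empty, and establish its smoothness and connectedness. The case of a negative count is treated in \cite{BCFS}, and conics in \cite{Zong}.

Here we replace linear spaces by arbitrary complete intersections. For a hypersurface of large degree this problem was studied by Szab\'o \cite{Sz}. Carlini, Chiantini and Geramita \cite{CCG} translated it into a problem on joins of varieties of reducible forms, and solved it for subvarieties of codimension $r$ in $\PP^n$ when $2r\le n+2$. That bound reflects the known cases of Fr\"oberg's conjecture \cite{Fro}.

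The same joins were later studied in \cite{CGG} and \cite{Kl}. Ballico, Bik, Oneto and Ventura \cite{BBOV} bounded their dimensions from above and found the least $r$ that occurs for some choice of degrees. Recent advances on Fr\"oberg's conjecture concern forms of equal degree \cite{BDL}, or leave a gap around the critical value of the count \cite{BC}. For an ambient variety of higher codimension, Shimada \cite{Sh} gave a sufficient condition for existence, which can be tested in individual cases with Gr\"obner bases.

We extend the main theorem of \cite{CCG} in three ways. The hypersurface becomes a complete intersection of any codimension. The bound $2r\le n+2$ becomes $r\le n-3$. Finally, besides deciding existence, we compute the codimension of the locus where the subvarieties exist, and we prove irreducibility and uniqueness statements for them. The correct count is the Euler characteristic of a Buchsbaum--Rim complex, and the naive count can give the wrong answer. Subvarieties of dimension at most two are not covered.

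Section 2 sets up the question and the count. In Section 3 we obtain the algebraic estimates by degeneration. In Section 4 we turn the question into a maximal rank statement and prove it. Section 5 contains the main theorem, the case of hypersurfaces, and examples.

\section{Question}

Let $S=\CC[x_0,\dots,x_n]$. As in \cite{CCG}, a $CI(a_1,\dots,a_r)$ is a subscheme of $\PP^n$ defined by a regular sequence of forms of degrees $a_1,\dots,a_r$. Fix $d_1\le\dots\le d_c$ and put $V=\bigoplus_j S_{d_j}$. For $f\in V$, let $X_f$ be the scheme defined by $f$.

\begin{quote}(Q): {\em For which $a_1,\dots,a_r<d_1$ is there a $CI(a_1,\dots,a_r)$ on $X_f$, when $f$ is generic?}
\end{quote}

Let $H$ be the Hilbert function of a $CI(a_1,\dots,a_r)$, so that
\[
\sum_e H(e)t^e=\frac{\prod_i(1-t^{a_i})}{(1-t)^{n+1}}.
\]
Such schemes depend on $\sum H(a_i)$ parameters, and each imposes $\sum H(d_j)$ conditions on $f$. The naive count is therefore
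\[
\delta=\sum_{i=1}^r H(a_i)-\sum_{j=1}^c H(d_j).
\]
We shall compare it with
\[
\kappa=\sum_{\mathbf p\in\mathbb N^c}(-1)^{|\mathbf p|}
\sum_{\substack{I\subset\{1,\dots,r\}\\ |I|=c+1+|\mathbf p|}}
H\Big(\sum_{i\in I}a_i-\sum_{j=1}^c(p_j+1)d_j\Big),
\]
and we put $\chi=\kappa-\delta$. Our standing hypothesis is
\begin{equation}\label{hyp}
n-r\ge3,\qquad a_i<d_1\ \text{ and }\ a_i\le d_c-2\quad\text{for all } i.
\end{equation}
The last condition follows from the second unless $d_1=\dots=d_c$.

We number the degrees so that $a_1,\dots,a_s\ge2$ and $a_{s+1}=\dots=a_r=1$, and we write
\[
\ell=r-s,\qquad m=n+1-r\ge4,\qquad M=m+s.
\]
Thus a $CI(a_1,\dots,a_r)$ has dimension $m-1$ and spans a $\PP^{M-1}$.

Let $b$ be the number $\chi$ computed for $CI(a_1,\dots,a_s)$ in $\PP^{M-1}$. By \eqref{hyp}, a set $I$ containing an index greater than $s$ gives a negative argument of $H$ in $\kappa$. Since $H(1)=M$, we get
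\begin{equation}\label{chib}
\chi=b-\ell M .
\end{equation}

\section{Technical facts}

Let $P=\CC[z_1,\dots,z_m]$ with $m\ge4$, and $R=P[y_1,\dots,y_s]$. We write $H_L(t)$ for the Hilbert series of a finitely generated graded module $L$. We often use that $\dim L_e$ is an upper semicontinuous function of a presentation of $L$. So is $\max_U\dim(L/UL)_e$, where $U$ runs over a Grassmannian of spaces of linear forms, because Grassmannians are complete.

We begin with some standard facts. The second is a case of the normalized matching property of products of chains, and the fourth is the argument behind Fr\"oberg's inequality \cite{Fro}.

\begin{lem}\label{basic}
\begin{enumerate}
\item If a graded algebra $C$ is generated by $k$ linear forms, then $D\dim C_D\le(D+k-1)\dim C_{D-1}$.
\item Let $C=\CC[z_1,\dots,z_k]/(z_1^{n_1},\dots,z_k^{n_k})$ with $2\le n_i\le\infty$, and let $U\subset C_1$ have dimension $u$. Then $\dim(UC)_e\ge\frac uk\dim C_e$ for $e\ge1$.
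\item For $D\ge3$, the number $\frac1k\binom{D+k-1}{D}-k$ is non-decreasing in $k\ge1$.
\item Let $F_1,\dots,F_s$ be forms of degrees $a_i$. Suppose that, in all degrees $\le D$, the coefficients of $H_{L/(F)L}$ are at most those of $H_L\prod(1-t^{a_i})$. Then they are equal in these degrees.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume that $C$ is defined by monomials. The left side is the sum of all exponents of all non-zero monomials of degree $D$. A non-zero monomial $z^\nu$ of degree $D-1$ accounts, through its multiples $z_iz^\nu$, for at most $\sum_i(\nu_i+1)=D+k-1$ of this sum.

(2) Using the torus action, we may assume that $U$ is spanned by variables. For each non-zero monomial $\mu\notin UC$ of degree $e$, choose a variable $z'$ dividing it. For the variables $z\in U$, the map $(\mu,z)\mapsto(z\mu/z',z')$ is injective. Hence $u\dim(C/UC)_e\le(k-u)\dim(UC)_e$.

(3) The function $(k+1)\cdots(k+D-1)/D!$ is convex, and it increases by $(D-1)/2\ge1$ from $k=1$ to $k=2$.

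(4) Let $K_i$ be the kernel of $F_i$ on $L/(F_1,\dots,F_{i-1})L$. The difference of the two series is $\sum_i t^{a_i}H_{K_i}\prod_{j>i}(1-t^{a_j})$. Its first non-zero coefficient is positive.
\end{proof}

We now introduce the rings to which everything will be reduced. Fix $D\ge0$ and pairs $2\le\alpha_i\le\beta_i$ with $\alpha_i+\beta_i\ge D$, for $1\le i\le s$. Choose generic $\lambda_i,\mu_i\in P_1$ and set
\[
e_i=\max\{1,\lfloor(\alpha_i-1)/2\rfloor\},\qquad g_i=\lambda_i^{\beta_i-e_i},\qquad h_i=\mu_i^{\beta_i}.
\]
The {\em model ring} of these pairs is
\[
T=R/(y_i^{\alpha_i},\ y_i^{e_i}g_i,\ y_i^{\alpha_i-e_i}h_i\ :\ 1\le i\le s),
\]
and we put $\tau_j=\dim T_j$. For $\varepsilon\neq0$ the ideal $(y_i^{\alpha_i},\,y_i^{e_i}g_i+\varepsilon h_i)$ contains $y_i^{\alpha_i-e_i}h_i$. So $T$ is a specialization of quotients of $R$ by $s$ pairs of forms, the $i$th pair lying in $P[y_i]$ and having degrees $\alpha_i,\beta_i$.

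As a $P$-module, $T=\bigoplus_\gamma y^\gamma P/K_\gamma$, where $0\le\gamma_i<\alpha_i$ and
\[
K_\gamma=(g_i:\gamma_i\ge e_i)+(h_i:\gamma_i\ge\alpha_i-e_i).
\]
Call one of these generators {\em active} if its degree is at most $D-|\gamma|$.

\begin{lem}\label{model}
\begin{enumerate}
\item $K_\gamma$ has at most four active generators, or else it has exactly five, all of degree $D-|\gamma|\ge3$.
\item For $j\le D$, the number $\tau_j$ is the coefficient of $t^j$ in
\[
\prod_i(1-t^{\alpha_i})(1-t^{\beta_i})/(1-t)^M,
\]
except that, when $D=4$, $\tau_4$ exceeds this coefficient by the number of pairs equal to $(2,2)$.
\item $\tau_0\le\tau_1\le\dots\le\tau_{D-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $w=|\gamma|$. The claim is clear for $w\le2$, so let $w\ge3$. If $g_i$ is active, then
\[
w\le D-\beta_i+e_i\le\alpha_i+e_i\le3e_i+2\le3\gamma_i+2 .
\]
If $h_i$ is active, then so is $g_i$, and $3\le w\le\alpha_i<2\gamma_i$. In particular at most one $h_i$ is active.

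Suppose that $h_i$ is active, together with $p>0$ forms $g_j$ with $j\ne i$. If $x$ is the least of the corresponding $\gamma_j$, then $2px<w\le3x+2$. So $p\le2$, and there are at most four active generators.

Suppose instead that the active generators are $p$ of the $g_j$. With $x$ as before, $px\le w\le3x+2$, so $p\le5$. If $p=5$, all the displayed inequalities are equalities. Then $w=5$, $\alpha_j=4$ and $\deg g_j=D-5\ge3$.

(2) By (1), in degrees $\le D-|\gamma|$ the ring $P/K_\gamma$ has the Hilbert function that it would have if its generators were a regular sequence. Summing over $\gamma$, we find that $H_T$ agrees up to degree $D$ with
\[
\frac1{(1-t)^m}\prod_i\Big(\frac{(1-t^{\alpha_i})(1-t^{\beta_i})}{1-t}
+t^{2\beta_i-e_i}\sum_{j=\alpha_i-e_i}^{\alpha_i-1}t^j\Big).
\]
The second term in the $i$th factor has order $\alpha_i+2\beta_i-2e_i$. This exceeds $\alpha_i+\beta_i\ge D$ unless the pair is $(2,2)$. In that case the term is $t^4$, and $D\le4$.

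(3) For generators of degree at most $D-2-w$, the inequalities in (1) become $w\le3\gamma_i$ for $g_i$ and $w<2\gamma_i$ for $h_i$. The same count shows that there are at most three such generators. So in the relevant degrees each $P/K_\gamma$ agrees with a complete intersection of positive dimension.
\end{proof}

\begin{lem}\label{steps}
Suppose that $D\ge2$ and that no pair is $(2,2)$.
\begin{enumerate}
\item If $U\subset P_1$ has dimension $u$, then $\dim(UT)_D\ge\frac uM(\tau_D+s)$. If $D\ge5$, then also $\dim(UT)_D\ge\frac uM\tau_D+u(M-u)$.
\item Add one variable and one pair $(\alpha,\beta)$ with $\alpha+\beta\ge\max\{D,5\}$. Then $\tau_D$ increases by at least $\tau_D/M+1$. If $D\ge5$, it increases by at least $\tau_D/M+M+1$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\deg g_i\ge2$ and $\deg h_i\ge3$. Hence, if $|\gamma|=1$,
\begin{equation}\label{one}
\dim(P/K_\gamma)_e\ge\tbinom{m+2}3-m-1\qquad\text{for }e\ge3 .
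\end{equation}

(1) Write $\tau_D=\tau'+\tau''$, where $\tau''$ is the number of $\gamma$ with $|\gamma|=D$. In every other summand of $T_D$, the multiples of $U$ fill at least the fraction $u/m$. This is Lemma \ref{basic}(2), unless $m=4$ and there are five active generators. In that case $e=D-|\gamma|\ge3$, and for $u\ge1$ we have
\[
\dim(P/UP)_e\le\tfrac{4-u}4\cdot\tfrac45\cdot\tfrac56\dim P_e\le\tfrac{4-u}4(\dim P_e-5).
\]
Thus $\dim(UT)_D\ge\frac um\tau'$. For $D\ge5$, Lemma \ref{basic}(3) applied to the summand $\gamma=0$ improves this by $u(m-u)$. This settles the case $s=0$.

Let $s>0$. There are at least $\tau''/s$ exponents with $|\gamma|=D-1$, and each contributes $m$ to $\tau'$. The exponent $\gamma=0$ contributes at least $m$ more. If $D\ge5$, the exponents with $|\gamma|\le1$ contribute at least $m^2+sm=mM$, by \eqref{one}. Therefore
\[
\frac{\tau'}m-\frac{\tau_D}M=\frac{s\tau'-m\tau''}{mM}
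\]
is at least $s/M$, and at least $s$ if $D\ge5$. Both claims follow.

(2) Put $\sigma=\alpha+\beta-D$. By Lemma \ref{model}(2) and (3), the increase is
\[
\sum_{j=1}^{\alpha-1}\tau_{D-j}-\sum_{j=0}^{\alpha-1}\tau_{D-\beta-j}
\ \ge\ \tau_{D-1}-\tau_{2-\sigma}-\tau_{1-\sigma}.
\]
By Lemma \ref{basic}(1) and $M\ge4$, we have $\tau_{D-1}-\tau_D/M\ge\frac{3(D-1)}{4D}\tau_{D-1}$. For $D=2,3,4$ it is thus enough to have, respectively,
\[
\tfrac38\tau_1\ge1,\qquad \tfrac12\tau_2\ge2,\qquad \tfrac9{16}\tau_3\ge M+2 .
\]
These hold because the summands with $|\gamma|\le1$ give $\tau_1\ge4$, $\tau_2\ge10$ and $\tau_3\ge5M$.

For $D\ge5$ it is enough to have
\[
\tfrac35\tau_{D-1}\ge\tbinom{M+1}2+2M+1=\Big(\tbinom{m+1}2+2m+1\Big)+s(m+3)+\tbinom s2 .
\]
If $y^\gamma=y_iy_j$ with $i\ne j$, then $K_\gamma$ is contained in $(\lambda_i,\lambda_j)$ in degree $D-3$. Together with \eqref{one} this gives
\[
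\tau_{D-1}\ge\tbinom{m+3}4+s\Big(\tbinom{m+2}3-m-1\Big)+3\tbinom s2 .
\]
Since $m\ge4$, the required inequality holds term by term.
\end{proof}

The pairs $(2,2)$ need a separate treatment.

\begin{lem}\label{quadrics}
Let $C$ be the quotient of $R$ by $2s$ generic quadrics. Then $\dim C_4$ is the coefficient of $t^4$ in $(1-t^2)^{2s}/(1-t)^M$. Moreover, for every $U\subset R_1$ of codimension $k\ge1$,
\[
\tfrac1k\dim(C/UC)_4-k\le\tfrac1M\dim C_4-M .
\]
\end{lem}

\begin{proof}
Let $T$ be the model ring of $s$ pairs $(2,2)$, with $D=4$. The space $\lambda_i^2T_2$ contains the $s$ independent elements $\lambda_i^4$ and $\lambda_i^3y_j$, $j\ne i$. So there are quadrics $Q_i$ such that the $\lambda_i^2Q_i$ are independent in $T_4$. For $\varepsilon\ne0$, the ideal
\[
(y_i^2+\varepsilon^3Q_i,\ y_i\lambda_i+\varepsilon^2\mu_i^2)
\]
contains $y_i\mu_i^2-\varepsilon\lambda_iQ_i$ and $\lambda_i^2Q_i+\varepsilon\mu_i^4$. Letting $\varepsilon\to0$ gives $\dim C_4\le\tau_4-s$. The first claim now follows from Lemmas \ref{model}(2) and \ref{basic}(4).

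For the second claim, divide the coefficient of $t^4$ in $(1+t)^k(1-t^2)^{-\rho}$ by $k$ and subtract $k$. The result is
\[
\theta(k,\rho)=\frac{(k-1)(k-2)(k-3)}{24}+\frac{\rho(k-1)}2+\frac{\rho(\rho+1)}{2k}-k .
\]
The right side of the claim is $\Theta(s):=\theta(m+s,m-s)$. Denote the left side by $\theta_U$. If $C$ has Krull dimension $\rho$, the ideal of $C/UC$ in $R/UR$ contains a regular sequence of $k-\min\{k,\rho\}$ quadrics. Hence
\begin{equation}\label{height}
\theta_U\le\theta(k,\min\{k,\rho\}).
\end{equation}

{\em The case $s\le m$.} Here $\rho=m-s$ and $M\ge8-\rho$. The function $\theta(k,k)$ is non-decreasing by Lemma \ref{basic}(3), and $\theta(k,\rho)$ is convex on the positive integers. So it suffices to prove $\theta(\max\{\rho,1\},\rho)\le\theta(M,\rho)$. By convexity this follows from
\[
\theta(\rho+1,\rho)-\theta(\rho,\rho)=\tfrac{(\rho-1)(\rho-2)}8+\tfrac{\rho-3}2>0
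\]
when $\rho\ge3$, and otherwise from
\begin{gather*}
\theta(1,0)=-1<\tfrac34=\theta(8,0),\qquad \theta(1,1)=0<\tfrac87=\theta(7,1),\\
\theta(2,2)=\tfrac12<2=\theta(6,2).
\end{gather*}

{\em The case $s>m$.} For $s'\ge m$ and $M'=m+s'\ge8$, the formula for $\theta$ gives
\[
\Theta(s'+1)-\Theta(s')\ge\tfrac{(M'-1)(M'-2)}8-s'-1\ge\tfrac{(M'-1)(M'-2)}8-(M'-3).
\]
This is positive, and it is at least $1$ if $s'>m$. If $k\le2m$, then \eqref{height} with $\rho=0$ gives $\theta_U\le\theta(2m,0)=\Theta(m)\le\Theta(s)$.

Let $2m<k<M$. By semicontinuity it is enough to bound $\frac1k\dim(T/UT)_4-k$ for all $U$. If an element of $U$ involves $y_i$, we use it to eliminate $y_i$ and we discard the relations with index $i$. Repeating this, we see that $T/UT$ is a quotient of $T'/U'T'$, where $T'$ is the model ring of $s'$ of the pairs and $U'\subset P_1$. With $M'=m+s'$ and $u=\dim U'$ we have $k=M'-u$, so $s'>m$.

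If $u=0$, then $s'<s$, and
\[
\tfrac1k\dim T'_4-k=\Theta(s')+s'/M'\le\Theta(s'+1)\le\Theta(s).
\]

Let $u\ge1$. We have $\dim T'_4=\tau'+\binom{s'}4$, where
\[
\tau'=\tbinom{m+3}4+s'\Big(\tbinom{m+1}3-m+1\Big)+\tbinom{s'}2\Big(\tbinom{m-1}2-2\Big)+\tbinom{s'}3(m-3)
\]
collects the summands with $w=|\gamma|=0,1,2,3$. Regard $\gamma$ as a set of indices, and let $u_\gamma$ be the dimension of the image of $U'$ in $P_1/\langle\lambda_i:i\in\gamma\rangle$. By Lemma \ref{basic}(2), the multiples of $U'$ fill at least the fraction $u_\gamma/(m-w)$ of the summand $\gamma$.

For fixed $w$ the average of this fraction is at least $u/m$. Indeed, any $m$ of the $\lambda_i$ form a basis of $P_1$, and $U'$ projects isomorphically onto $u$ of the coordinates. For $\gamma$ inside this set of $m$ indices, $u_\gamma$ is at least the number of those coordinates outside $\gamma$, whose average is $u(m-w)/m$.

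Using Lemma \ref{basic}(3) for $\gamma=0$, we get $\dim(U'T')_4\ge\frac um\tau'+u(m-u)$. The last term of $\tau'$ is at least $\frac m{s'}\binom{s'}4$. The other three add up to at least $2m^2+s'(2m-1)+s'=2mM'$. So $\tau'/m\ge\frac1{M'}\dim T'_4+2s'$, and
\[
\dim(T'/U'T')_4\le\tfrac k{M'}\dim T'_4-us'-uk\le\tfrac k{M'}(\dim T'_4-s')-uk .
\]
This says that $\frac1k\dim(T'/U'T')_4-k\le\Theta(s')\le\Theta(s)$.
\end{proof}

We return to degrees satisfying \eqref{hyp}. Given forms $F_i\in R_{a_i}$, $1\le i\le s$, and a $c\times s$ matrix $G$ with $G_{ji}\in R_{d_j-a_i}$, put
\[
E=\coker\Big(G:\bigoplus_{i\le s}R(a_i)\to\bigoplus_jR(d_j)\Big),\qquad B=E/(F_1,\dots,F_s)E .
\]

Recall the following from \cite[Theorem A2.10]{Eis}. Consider a $p\times p'$ matrix over a Cohen--Macaulay ring, with $p'\ge p$, whose cokernel is supported in codimension at least $p'-p+1$. Then its Buchsbaum--Rim complex is a free resolution of the cokernel. For $p'<p$ we take the complex to be the matrix itself, which is a resolution when it is injective.

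For $G$, the twists occurring in homological degree $2+|\mathbf p|$ are the arguments of $H$ in the definition of $\kappa$. So, whenever the complex resolves $E$, the number $b$ is the constant term of $H_E\prod_{i\le s}(1-t^{a_i})$.

Call $(F,G)$ {\em separated} if, for each $i$, both $F_i$ and the $i$th column of $G$ have entries in $P[y_i]$. A {\em piece} is a pair $(j,I)$ with $1\le j\le c$, $I\subset\{1,\dots,s\}$ and $|I|\le c-j$. Given a piece, let $\nu(i)$ be the number of elements of $I$ smaller than $i$, and put
\[
q_i=d_{c-\nu(i)}-a_i\ge1,\qquad D=d_j-\sum_{i\in I}q_i .
\]
We call $D$ the {\em degree} of the piece. If $D\ge0$, we attach to the piece a model ring $T^{j,I}$ as follows.
\begin{itemize}
\item If $i\notin I$ and $q_i\ge2$, the $i$th pair is $\{a_i,q_i\}$. Its sum is at least $d_j\ge D$.
\item If $i\in I$, the $i$th pair is $(a_i,\beta)$ with $\beta>\max\{a_i,D\}$.
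\item If $i\notin I$ and $q_i=1$, the variable $y_i$ is omitted.
\end{itemize}
In the last case \eqref{hyp} forces $\nu(i)\ge1$, and so $D\le d_j-2<a_i$.

Suppose that $d_c\ge5$. A pair $(2,2)$ also forces $\nu(i)\ge1$, so it occurs only when $D\le2$. If moreover $a_1\le\dots\le a_s$, it occurs only when $D\le 4-(d_c-2)\le1$.

\begin{lem}\label{split}
Let $d_c\ge5$, and let $(F,G)$ be generic among separated data. Then the Buchsbaum--Rim complex resolves $E$, and
\[
\dim B_0=b=\sum\dim T^{j,I}_D .
\]
Moreover, with $U$ running over the subspaces of $P_1$ of a fixed dimension,
\[
\max_U\dim(B/UB)_0\le\sum\max_U\dim(T^{j,I}/UT^{j,I})_D .
\]
Both sums are over the pieces of degree $D\ge0$.
\end{lem}

\begin{proof}
We remove the columns one at a time, by the exact sequence familiar from basic double linkage. Let $\bar R=R/(\Gamma_{i'}:i'\in\Sigma)$, where $\Sigma\subset\{1,\dots,i-1\}$ and the $\Gamma_{i'}\in P[y_{i'}]$ are generic forms. Let $L$ be the cokernel over $\bar R$ of the submatrix of $G$ with rows $1,\dots,p$ and columns $i,\dots,s$.

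Specialize column $i$ to $\Gamma_iw_p$. Here $w_p$ is the $p$th generator, and $\Gamma_i\in P[y_i]$ is generic of degree $d_p-a_i$. Call the resulting module $L^*$, and let $L'$ be the cokernel with column $i$ deleted. The presentation of $L'$ does not involve $y_i$, so $\Gamma_i$ is a non-zero-divisor on $L'$. Hence
\[
0\to(L'/Rw_p)(a_i-d_p)\xrightarrow{\ \Gamma_i\ }L^*\to L'/\Gamma_iL'\to0
\]
is exact. The outer terms are of the same kind as $L$, with one column fewer. On the left, row $p$ has also been removed.

Let $p'=s-i+1$. By induction on $p'$, the sequence shows that $L^*$, and hence $L$, is supported in codimension at least $p'-p+1$ over $\bar R$. Likewise both matrices are injective when $p'<p$. So both modules are resolved by their Buchsbaum--Rim complexes, and $H_L=H_{L^*}$.

Start from $E$ and iterate, recording in $I$ the columns at which the left term is taken. We end with the modules $(R/(\Gamma_i:i\notin I))(D)$, one for each piece, where $\deg\Gamma_i=q_i$. Thus
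\[
H_E=\sum_{(j,I)}t^{-D}\prod_{i\notin I}(1-t^{q_i})/(1-t)^M .
\]

The number $\max_U\dim(L/(F,U)L)_e$ is semicontinuous, and it is subadditive in exact sequences. For each piece separately, $R/(F,\Gamma_i:i\notin I)$ specializes to $T^{j,I}$ in degrees $\le D$. This proves the stated inequality, and its analogue in every degree $e\le0$.

Take $U=0$. By Lemma \ref{model}(2), $H_B$ is bounded by $H_E\prod(1-t^{a_i})$ in degrees $\le0$. Lemma \ref{basic}(4) gives the equalities.
\end{proof}

The next statement is the only result of this section that is used later.

\begin{prop}\label{key}
Assume \eqref{hyp} and let $(F,G)$ be generic. Then $\dim B_0=b$, and for every $U\subset R_1$ of codimension $k\ge1$,
\begin{equation}\label{keyineq}
\dim(B/UB)_0+k(M-k)\le\frac kM\,b .
\end{equation}
\end{prop}

\begin{proof}
If $s=0$, then $B=\bigoplus P(d_j)$ with $d_c\ge3$, and Lemma \ref{basic}(2) and (3) apply. So let $s\ge1$, which implies $d_c\ge4$.

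{\em The case $d_c\ge5$.} By semicontinuity and Lemma \ref{basic}(4), it suffices to treat generic separated data. Then $\dim B_0=b$ by Lemma \ref{split}. We prove \eqref{keyineq} by induction on $s$.

Order the $a_i$ increasingly. Assign each piece $(j,I)$ of degree $0$ to the piece $(j,I\setminus\{\max I\})$, which has positive degree. Suppose that a piece of degree $D\ge1$, with model ring $T$, receives $\omega$ pieces in this way. They correspond to distinct indices $i\notin I$ with $q_i=D$. If $D=1$ these variables are omitted from $T$, so $\tau_1+\omega\le M$. If $D\ge2$, then $\omega$ is at most the number of pairs of $T$. We have
\[
b=\sum_{D\ge1}(\tau_D+\omega).
\]
The piece $(c,\emptyset)$ has degree $d_c\ge5$, uses all $M$ variables, and has $\omega=0$.

Suppose first that $U\subset P_1$, and put $u=M-k$. Every piece of positive degree satisfies $\dim(UT)_D\ge\frac uM(\tau_D+\omega)$. This is clear for $D=1$, and it follows from Lemma \ref{steps}(1) for $D\ge2$. The piece $(c,\emptyset)$ satisfies it with a surplus of $uk$. Lemma \ref{split} now gives \eqref{keyineq}.

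Suppose next that an element of $U$ involves $y_i$. Let $R',B',b'$ be obtained by deleting $y_i$, $F_i$ and column $i$. The space $U'=U\cap R'_1$ has codimension $k$ in $R'_1$, and $B/UB$ is a quotient of $B'/U'B'$. By induction it suffices to prove $b/M\ge b'/(M-1)+1$, that is,
\[
b-b'\ge\frac{b'}{M-1}+M .
\]

Compute $b$ by Lemma \ref{split} with column $i$ placed first. The pieces with $i\in I$ contribute non-negative numbers. The others are the pieces of $B'$, with the pair $\{a_i,d_c-a_i\}$ added to each model ring. For a piece of $B'$ of positive degree, this raises $\tau_D$ by at least $(\tau_D+\omega)/(M-1)$. Again this is clear for $D=1$, and it follows from Lemma \ref{steps}(2) for $D\ge2$. For $(c,\emptyset)$ there is a surplus of $M$. Summing gives the claim.

{\em The case $d_c=4$.} Now $a_1=\dots=a_s=2$ and $d_j\in\{3,4\}$. For $c=1$ the statement is Lemma \ref{quadrics}, so let $c\ge2$ and $e=d_{c-1}$. Put $A=R/(F)$. Let $C$ be the quotient of $A$ by the last row of $G$, and let $A'$ be the quotient of $A$ by the $2\times2$ minors of the last two rows.

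These minors are independent in $A_e$. To see this, specialize to $F_i=y_i^2$, $G_{ci}=\lambda_iy_i$ and $G_{c-1,i}=z_1^{e-3}y_i$, where they become $z_1^{e-3}(\lambda_i-\lambda_j)y_iy_j$. By Lemma \ref{quadrics}, the map $A_2^s\to A_4$ given by the last row has a kernel of dimension $\binom s2$. Row $c-1$ sends the $\binom s2$ Koszul relations to the minors. So these relations span that kernel, and $G$ is injective on $A_2^s$. Since $\kappa=0$ here, $\dim B_0=b$.

Filtering $B$ by rows, we obtain
\[
\dim(B/UB)_0\le\dim(C/UC)_4+\dim(A'/UA')_e+\sum_{j<c-1}\dim(A/UA)_{d_j},
\]
with equality for $U=0$. In view of Lemma \ref{quadrics}, it remains to bound each term after the first by $k/M$ times its value for $U=0$.

As in \eqref{height}, $\frac1k\dim(A/UA)_j\le\psi_j(k)$ for $j=3,4$, where
\[
\psi_3(k)=\tfrac{(k-1)(k-2)}6+\min\{k,m\},\qquad\psi_4(k)=\theta(k,\min\{k,m\})+k .
\]
These functions are non-decreasing and $\psi_j(M)=H(j)/M$. This deals with $A$.

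For $A'$ we may assume $s\ge2$ and $k<M$. Since $\binom s2/M\le s/2$, it suffices to have $\psi_e(M)-\psi_e(k)\ge s/2$. Now
\[
\psi_4(M)-\psi_4(M-1)\ge\tfrac{(M-2)(M-3)}8,\qquad \psi_3(M)-\psi_3(M-2)=\tfrac{2M-5}3,
\]
and both are at least $s/2$.

There remains the case $e=3$, $U=\langle x\rangle$. Use the specialization above. By scaling the $y_i$ and passing to a limit, we may assume that $x=y_i$ or $x\in P_1$. In the first case $\dim xA'_2=\binom M2-2(s-1)$. In the second, $\dim xA'_2\ge\binom M2+m-1$, since $x$ is proportional to $\lambda_i-\lambda_j$ for at most one pair $i<j$. Both numbers are at least $\psi_3(M)\ge\frac1M\dim A'_3$.
\end{proof}

\section{Equivalences}

Let $W$ be the affine space of pairs $(F,G)$, where $F$ is a column of $r$ forms $F_i\in S_{a_i}$ and $G$ is a $c\times r$ matrix with $G_{ji}\in S_{d_j-a_i}$. Consider
\[
\Phi:W\to V,\qquad\Phi(F,G)=GF,
\]
and let $J$ be the closure of its image. For $c=1$, $J$ is the cone over the join of the varieties $\XX_{(a_i,d_1-a_i)}$ of reducible forms, and the next lemma is in \cite{CCG}. Put
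\[
N=\coker\Big(G:\bigoplus_{i\le r}S(a_i)\to\bigoplus_jS(d_j)\Big)\otimes S/(F).
\]

\begin{lem}\label{equiv}
The set of $f$ such that $X_f$ contains a $CI(a_1,\dots,a_r)$ is constructible and dense in $J$, and $\codim J=\dim N_0$ for generic $(F,G)$. In particular the following are equivalent:
\begin{enumerate}
\item the generic $X_f$ contains a $CI(a_1,\dots,a_r)$;
\item $J=V$;
\item $N_0=0$ for generic $(F,G)$.
\end{enumerate}
\end{lem}

\begin{proof}
The set in question is the image of the dense open subset of $W$ on which $F$ is a regular sequence. The differential of $\Phi$ is $(F',G')\mapsto G'F+GF'$, and its cokernel is $N_0$. In characteristic zero its generic rank is $\dim J$.
\end{proof}

Identify $S/(F_{s+1},\dots,F_r)$ with $R$. Then $N=B/(Rv_1+\dots+Rv_\ell)$, where $B$ is the module of Section 3 and the $v_i\in B_{-1}$ are the last $\ell$ columns of $G$. So (Q) asks whether a generic map $R_1^\ell\to B_0$ of this form is surjective.

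When $B$ is a polynomial ring, this is answered by the theorem of Hochster and Laksov \cite{HL}. Proposition \ref{key} lets us run, for our module $B$, the dimension count that Debarre and Manivel \cite[\S2]{DM} use for free modules.

\begin{prop}\label{rank}
Assume \eqref{hyp}. For generic $(F,G)$ we have $\dim N_0=\max\{0,\chi\}$.
\end{prop}

\begin{proof}
By \eqref{chib} and Proposition \ref{key}, $\dim N_0\ge b-\ell M=\chi$.

For $0\ne\phi\in B_0^*$, let $k$ be the rank of the pairing $(x,v)\mapsto\phi(xv)$ on $R_1\times B_{-1}$, and let $U\subset R_1$ be its left kernel. Then $k\ge1$, because $B$ is generated in negative degrees, and $\phi$ factors through $(B/UB)_0$. The space $U$ varies in a Grassmannian of dimension $k(M-k)$. By \eqref{keyineq}, the functionals of rank $k$ form a set of dimension at most $kb/M$.

For such a $\phi$, the equation $\phi(R_1v_i)=0$ imposes $k$ linear conditions on $v_i$. So, for generic $v_1,\dots,v_\ell$, the functionals of rank $k$ in $N_0^*$ form a set which is empty or has dimension at most $kb/M-k\ell=k\chi/M$. Since $k\le M$, we get $\dim N_0\le\max\{0,\chi\}$.
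\end{proof}

\section{The Theorem}

Let $\mathcal H(X)$ be the open subscheme of the Hilbert scheme of $X$ that parametrizes the $CI(a_1,\dots,a_r)$ contained in $X$.

\begin{thm}\label{main}
Let $r\le n-3$ and $d_1\le\dots\le d_c$, and suppose that $a_i<d_1$ and $a_i\le d_c-2$ for all $i$. Then the generic complete intersection $X\subset\PP^n$ of degrees $d_1,\dots,d_c$ contains a $CI(a_1,\dots,a_r)$ if and only if $\chi\le0$. More precisely:
\begin{itemize}
\item if $\chi>0$, then $J$ has codimension $\chi$ in $V$, and for generic $f\in J$ all the $CI(a_1,\dots,a_r)$ on $X_f$ have the same linear span;
\item if $\chi\le0$, then $\mathcal H(X)$ is non-empty and smooth of pure dimension $\delta$, its smooth members are dense in it, and the linear spans of its members form a family of dimension $-\chi$;
\item if $\chi<0$, then $\mathcal H(X)$ is irreducible.
\end{itemize}
\end{thm}

\begin{proof}
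Lemma \ref{equiv} and Proposition \ref{rank} give $\codim J=\max\{0,\chi\}$, and with it the criterion.

{\em Smoothness and dimensions.} Let $\chi\le0$. The scheme $\mathcal H(\PP^n)$ is smooth and irreducible of dimension $\sum H(a_i)$; see \cite[\S4.6.1]{Ser}. The pairs $(Y,f)$ with $Y\subset X_f$ form a vector bundle over it. Its total space has dimension $\dim V+\delta$ and dominates $V$. By generic smoothness, $\mathcal H(X)$ is smooth of pure dimension $\delta$. The pairs with $Y$ singular form a proper closed subset, which contains no component of the generic fibre.

Fix a linear space $\Lambda=\PP^{M-1}$. Apply Lemma \ref{equiv} and Proposition \ref{key} inside $\Lambda$. The $f$ for which $X_f\cap\Lambda$ contains a $CI(a_1,\dots,a_s)$ of $\Lambda$ form an irreducible set of codimension $b$. As $\Lambda$ depends on $\ell M$ parameters, the spans occurring for generic $f$ form a family of dimension $\ell M-b=-\chi$.

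{\em Uniqueness and irreducibility.} Let $W^\circ\subset W$ be a dense open set on which $F$ is a regular sequence, the conclusion of Proposition \ref{key} holds, and $\Phi$ is a smooth map to the smooth locus of $J$. Then $W^\circ$ is dense in the generic fibre of $W\to J$. The fibre product $Z=W^\circ\times_JW^\circ$ has pure dimension
\[
2\dim W-\dim V+\max\{0,\chi\}.
\]
Let $Z_k\subset Z$ be the set where the two spans meet in a $\PP^{k-1}$, for $0\le k\le M$. If $Z_k\neq\emptyset$, this is a condition of codimension $k(\ell-M+k)$ on the two sets of $\ell$ linear forms.

Fix these linear forms, and regard $GF=\tilde G\tilde F$ as an equation in the remaining unknowns. The cokernel of its differential is a quotient of $(B/UB)_0$. Here $B$ belongs to $(F,G)$, and $U\subset R_1$ is spanned by the linear forms in $\tilde F$, so $U$ has codimension $k$. By \eqref{keyineq}, which is trivial for $k=0$,
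\begin{align*}
\dim Z_k&\le2\dim W-\dim V-k(\ell-M+k)+\tfrac kMb-k(M-k)\\
&=2\dim W-\dim V+\tfrac kM\chi .
\end{align*}

If $\chi>0$, the closed set $Z_M$ is therefore all of $Z$. So, for generic $f\in J$, the span is constant on a dense subset of $\Phi^{-1}(f)$. By continuity it is constant wherever $F$ is a regular sequence.

If $\chi<0$, then $Z_0$ is dense in $Z$. When the spans are disjoint, the linear map $(G,\tilde G)\mapsto GF-\tilde G\tilde F$ is onto $V$. Thus $Z_0$ is open in a vector bundle over an irreducible variety, and $Z$ is irreducible. It follows that $\CC(V)$ is algebraically closed in $\CC(W)$, so the generic fibre of $\Phi$ is irreducible. An open subset of that fibre maps onto $\mathcal H(X)$.
\end{proof}

For hypersurfaces the condition $a_i\le d_c-2$ can be dropped.

\begin{cor}\label{hyper}
Let $d\ge3$, $r\le n-3$ and $1\le a_i<d$. Let $\chi$ be the coefficient of $t^d$ in
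\[
\frac{\prod_{i=1}^r(1-t^{a_i})(1-t^{d-a_i})}{(1-t)^{n+1}} .
\]
Then the join of $\XX_{(a_1,d-a_1)},\dots,\XX_{(a_r,d-a_r)}$ has codimension $\max\{0,\chi\}$ in $\PP(S_d)$. There is a $CI(a_1,\dots,a_r)$ on the generic hypersurface of degree $d$ in $\PP^n$ exactly when $\chi\le0$.
\end{cor}

\begin{proof}
Neither the join nor the series changes when $a_i$ is replaced by $d-a_i$. So we may assume $a_i\le d/2$, and then \eqref{hyp} holds. The coefficient is
\[
\sum_I(-1)^{|I|}H\Big(d-\sum_{i\in I}(d-a_i)\Big)=\kappa-\delta .
\]
Now apply Theorem \ref{main} and Lemma \ref{equiv}.
\end{proof}

\begin{rem}
Taking $k=1$ in \eqref{keyineq} gives $b\ge M(M-1)$. Hence $\chi\le0$ forces $\ell\ge M-1$. So, under \eqref{hyp}, every $CI(a_1,\dots,a_r)$ on a generic $X$ spans a linear space of dimension at most $n/2$.
\end{rem}

\begin{ex}
Consider threefolds cut out by two quadrics in a $\PP^5$, lying on a quartic in $\PP^n$. Here $H(2)=19$, $H(4)=85$ and $\kappa=1$, so $\chi=48-6(n-5)$. The generic quartic contains such a threefold exactly when $n\ge13$. For $n=13$ we have $r=10$, well outside the range $2r\le n+2$. In that case the threefolds move in one-parameter families inside finitely many $\PP^5$'s.
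\end{ex}

\begin{ex}
The term $\kappa$ cannot be omitted. Take $(d_1,d_2)=(7,7)$ and threefolds cut out by three quintics in a $\PP^6$. Then $H(5)=459$, $H(7)=1632$ and $\kappa=H(1)=7$, while $\delta=7(n-6)-1887$. For $n=276$ the naive count predicts a three-dimensional family. But $\chi=4$, so the generic $X$ contains no such threefold. For $n=277$ there is an irreducible family of dimension $10$.
\end{ex}

\begin{rem}
Two parts of (Q) are not settled here. The first is $n-r\le2$. Corollary \ref{hyper} covers the range $2r\le n+2$ of \cite{CCG} for $n\ge7$ and $d\ge3$, but not the points, curves and surfaces treated there. Our model rings need four variables $z_i$.

The second is $c\ge2$ with $d_1=\dots=d_c=1+\max a_i$. When these degrees equal $2$, the answer is in \cite{DM}. Otherwise $G$ has columns consisting entirely of linear forms, and Lemma \ref{split} does not apply.
\end{rem}

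\end{document}
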